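\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defn}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}

\newcommand{\lag}{\mathsf{Lag}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\chain}{\mathsf{Chain}}
\newcommand{\wrap}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\cone}{Cone}
\DeclareMathOperator{\id}{id}

\title{Exactness of the pairing with Lagrangian cobordisms, by reduction to a point}
\author{Claude}
\date{Autonomous unpublished manuscript}

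\begin{document}
\maketitle

\begin{abstract}
Tanaka proved that his functor from the $\infty$-category of Lagrangian cobordisms to modules over the Fukaya category is exact. We give a shorter proof, in which no higher cobordism has to be constructed or drawn. A K\"unneth formula reduces the theorem to the claim that a certain integer, attached to the zero-dimensional symplectic manifold, is a unit. A Bockstein argument then shows that no prime divides this integer.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be an exact symplectic manifold, convex at infinity, and let $\Lambda$ be either $M$ or its skeleton. In \cite{pairing}, Tanaka used Floer theory to define a functor
\[
\Xi\colon \lag_\Lambda(M)\longrightarrow \wrap_\Lambda(M)\Mod .
\]
This paper gives a new proof of the main result of its sequel \cite{exact}:

\begin{theorem}[Tanaka]\label{theorem}
The functor $\Xi$ is exact: it carries zero objects to zero objects, and fiber sequences to fiber sequences.
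\end{theorem}

The source of $\Xi$ is the stable $\infty$-category of Nadler and Tanaka \cite{nadler-tanaka}. Its objects are branes in the manifolds $M\times T^*\RR^n$, and its higher simplices are Lagrangian cobordisms that are non-characteristic for $\Lambda$. The target consists of contravariant $A_\infty$-modules, over $\ZZ$, for the wrapped Fukaya category of $M$ or for its subcategory of compact branes. Our proof covers both cases at once.\footnote{In \cite{pairing}, the wrapped category goes with $\Lambda=M$ and the compact one with the skeleton. The introduction of \cite{exact} matches them the other way around. Nothing below depends on the matching.}

It is not hard to see that $\Xi(\ker Y)$ and $\ker\Xi(Y)$ have isomorphic cohomology for each cobordism $Y$. Exactness asks for more, because a fiber sequence includes a null-homotopy. The proof in \cite{exact} follows this null-homotopy through the Floer theory. It analyzes the two higher cobordisms in the kernel square of \cite{nadler-tanaka}, compares their images with the standard kernel square by way of an auxiliary complex and three prisms, and glues the prisms along a common face. Our observation is that, when $M$ is a point, the integers force the null-homotopy to be the right one. The general case follows by taking products.

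\begin{remark}[Earlier work]
Biran and Cornea \cite{bc1,bc2} showed that cobordisms give cone decompositions in the Fukaya category. The pairing of a cobordism with the product of a test brane and a plane curve is common to their work and to \cite{pairing}. The isotopy of test curves in Lemma~\ref{lemma.kernel} is taken from \cite{exact}, though we need only the fact that it preserves Floer cohomology.

The action of $\lag_\pt(\pt)$ on $\lag_\Lambda(M)$ by products was proposed in \cite{nadler-tanaka} and constructed on homotopy categories in \cite{generation}. We need only the product of one object with one square. The K\"unneth formula for split Floer data is standard; see \cite[Section 8]{ganatra} and \cite{gao}.

Section~\ref{section.algebra} is in essence a Toda bracket argument. The use of such brackets to show that a comparison map is invertible is familiar from Schwede's rigidity theorem \cite{schwede}. We have not found Proposition~\ref{prop.bockstein} in the literature, nor another proof of Theorem~\ref{theorem}.
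\end{remark}

\subsection{Applications}

The consequences drawn in \cite{exact} use only the statement of the theorem, so they are unaffected. We record the principal ones, which hold for any exact functor.

\begin{cor}[\cite{exact}]
The functor $\Xi$ preserves finite limits and colimits, and induces a triangulated functor of homotopy categories. For any two branes, the map
\[
\hom_{\lag}(L_0,L_1)\to\hom(\Xi(L_0),\Xi(L_1))
\]
lifts to a map of spectra.
\end{cor}

\subsection{Outline of the proof}

Write $G\colon\lag_\pt(\pt)\to\chain$ for the functor $\Xi$ in the case $M=\Lambda=\pt$. It sends the brane $\pt$ to $\ZZ$.

Section~\ref{section.geometry} uses Hamiltonian invariance to find, for each cobordism $Y$, some equivalence
\begin{equation}\label{eqn.kernel}
G(\ker Y)\simeq\ker G(Y).
\end{equation}
We do not ask that it be natural, or compatible with any other map.

Section~\ref{section.algebra} is pure algebra. If $S$ is a shift of $\pt$, the canonical map
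\begin{equation}\label{eqn.sigma}
\sigma_S\colon G(S)[1]\longrightarrow G(S[1])
\end{equation}
is multiplication by an integer. Applying \eqref{eqn.kernel} to the three maps in the triangle $S\xrightarrow{\ell}S\to\cone(\ell)\to S[1]$ shows that the prime $\ell$ does not divide this integer. Hence \eqref{eqn.sigma} is an equivalence.

Section~\ref{section.products} carries this over to $M$. Let $C_X(T)$ be the Floer complex that computes $\Xi$ on a simplex $T$ and a test brane $X$. For a brane $L$ over $M$ and a simplex $T$ over the point, split Floer data give
\begin{equation}\label{eqn.kunneth}
C_X(L\times T)\cong C_X(L)\otimes C_\pt(T).
\end{equation}
It follows that $\Xi$ sends the products of $L$ with the suspension square and the loop square of $\pt$ to pullbacks. Section~\ref{section.proof} shows formally that this suffices. We do not even need to know that these products are pullbacks in $\lag_\Lambda(M)$.

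\subsection{Some conventions}

Gradings are cohomological. We write $\chain$ for the $\infty$-category of cochain complexes of abelian groups, with quasi-isomorphisms as its equivalences. Kernels and cones are always meant in the homotopical sense.

We take as given the category of \cite{nadler-tanaka} and the construction of $\Xi$ in \cite{pairing}, including its analytic foundations. Section~\ref{section.recollections} states what we use from them. No result of \cite{exact} is used, although its Section 2 is a convenient summary of the definitions.

\section{Recollections}\label{section.recollections}

\subsection{Stable \texorpdfstring{$\infty$}{infinity}-categories}

A square in an $\infty$-category is a pair of $2$-simplices with a common long edge. In a stable $\infty$-category, a square is a pullback if and only if it is a pushout.

\begin{defn}
A \emph{null square from $A$ to $A'$} is a square with first vertex $A$ and last vertex $A'$, whose other two vertices are zero objects.
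\end{defn}

The shift $A[1]$ is the last vertex of the universal null square from $A$. So a null square $Q$ from $A$ to $A'$ determines a map $u_Q\colon A[1]\to A'$, and $Q$ is a pullback exactly when $u_Q$ is an equivalence.

Let $\Phi\colon\cC\to\cD$ be a functor of stable $\infty$-categories that preserves zero objects. Applying $\Phi$ to the universal null square gives a map
\[
\sigma_A\colon\Phi(A)[1]\to\Phi(A[1]),
\]
natural in $A$. For every null square $Q$ from $A$,
\begin{equation}\label{eqn.factor}
u_{\Phi(Q)}\simeq\Phi(u_Q)\circ\sigma_A .
\end{equation}

\begin{prop}[{\cite[Corollary 1.4.2.14]{lurie}}]\label{prop.lurie}
Such a functor $\Phi$ is exact if and only if $\sigma_A$ is an equivalence for every object $A$.
\end{prop}

\subsection{Lagrangian cobordisms}

\subsubsection{Objects and morphisms}

Let $E$ and $F$ be copies of $\RR$, and let $E^\vee\subset T^*E$ be the cotangent fiber at $0$. An $N$-simplex of $\lag_\Lambda(M)$ is a brane
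\[
Y\subset M\times T^*E^n\times T^*F^N
\]
that is collared by its faces in the $F$ directions. It must be \emph{non-characteristic}: where the last cotangent coordinate is very negative, $Y$ stays a positive distance from $\Lambda\times E^n\times T^*F^N$. One identifies $Y$ with its stabilization by $E^\vee$.

\subsubsection{Kernels}

For an edge $Y$, the brane $B(Y)$ is obtained by bending the two horizontal ends of $Y$ into tails that run down to $-\infty$ in the fiber direction of $T^*F$. It has bounded projection to $E^n\times F$.

\begin{theorem}[\cite{nadler-tanaka}]\label{theorem.nt}
The $\infty$-category $\lag_\Lambda(M)$ is stable, and the empty brane is a zero object. The kernel of an edge $Y$ is equivalent to the brane $B(Y)$, viewed as an object by renaming $F$ as a last copy of $E$.
\end{theorem}

We use the second assertion only for $M=\pt$, and only as a description of an object.

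\subsubsection{Products}\label{section.def-products}

As in \cite{nadler-tanaka,pairing,exact}, products of branes are regarded as branes; see \cite[Section 2.4]{surgery} for a convention at infinity that permits this.

Let $L\subset M\times T^*E^n$ be an object of $\lag_\Lambda(M)$, and let $Y\subset T^*E^m\times T^*F^N$ be a simplex of $\lag_\pt(\pt)$. Then $L\times Y$ is collared by the products of $L$ with the faces of $Y$. It is non-characteristic, because where the last cotangent coordinate is very negative its $T^*E^m$ component stays away from $E^m$. So $L\times Y$ is a simplex of $\lag_\Lambda(M)$.

In particular, a square $Q$ in $\lag_\pt(\pt)$ gives a square $L\times Q$ in $\lag_\Lambda(M)$. On vertices we have $L\times\emptyset=\emptyset$, and $L\times\pt$ is the object $L\times(E^\vee)^m=L$.

\subsection{The functor \texorpdfstring{$\Xi$}{Xi}}

The material of this subsection is from \cite{pairing}.

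Fix an object $X$ of the Fukaya category. The construction uses two properly embedded lines $\beta\subset T^*E$ and $\gamma\subset T^*F$. Both run from left to right, are horizontal at infinity, and are graded like the zero section. The curve $\beta$ is a small perturbation of the zero section. The curve $\gamma$ passes far below it, and may be taken as deep as we like; we use one $\gamma$ for all the simplices of a square.

The operation $B$ is defined on all simplices, with $B(L)=L$ for a vertex. It rotates, extends and bends a simplex in the $T^*F^N$ factor alone, so that
\begin{equation}\label{eqn.B}
B(L\times Y)=L\times B(Y).
\end{equation}
For an $N$-simplex $Y$ put
\[
C_X(Y):=CF^*(X\times\beta^n\times\gamma^N,\ B(Y)).
\]
In the wrapped case, the wrapping Hamiltonian is pulled back from $M$. When $M=\pt$ there is no wrapping, and these complexes are finitely generated and free.

\subsubsection{On vertices and edges}

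On a vertex, $\Xi(L)(X)=C_X(L)$. For an edge $Y$ from $L_0$ to $L_1$, write $V_i=C_X(L_i)$. Then
\begin{equation}\label{eqn.edge}
C_X(Y)=V_0\oplus V_1[-1],\qquad d(a,c)=(da,\ fa-dc),
\end{equation}
and $\Xi(Y)(X)$ is defined to be the chain map $f$. Thus $C_X(Y)$ is the kernel of $\Xi(Y)(X)$ by definition.

\subsubsection{On 2-simplices}

Let $T$ be a $2$-simplex whose edges induce maps $f_{ij}\colon V_i\to V_j$. The generators of $C_X(T)$ lie over the four corners of a rectangle in $F^2=F_1\times F_2$, and
\begin{equation}\label{eqn.triangle}
\begin{gathered}
C_X(T)=V_0\oplus V_1[-1]\oplus V_2[-1]\oplus V_2[-2],\\
d(a,b,c,e)=(da,\ f_{01}a-db,\ f_{02}a-dc,\ Ha+f_{12}b-c+de).
\end{gathered}
\end{equation}
Since $d^2=0$, we have $dH+Hd=f_{02}-f_{12}f_{01}$. Up to the sign convention for the dg nerve, $H$ is the homotopy $\Xi(T)(X)$.

Let $h$ be the long edge of $T$. The components $a$ and $c$ lie over the left side of the rectangle, where $T$ is collared by $h$. Projecting onto them gives a surjective chain map
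\[
r_T\colon C_X(T)\to C_X(h),\qquad (a,b,c,e)\mapsto(a,c).
\]

\subsubsection{Floer data and directionality}\label{section.directionality}

The Floer data are \emph{collared}: over each collar, they are the product of the data for the face with the standard complex structure on the remaining factor $T^*F_i$. Like \cite{exact}, we rely on \cite{pairing} for regularity and Gromov compactness for collared data, product data included. We also use the usual continuation maps, for changes of data and for Hamiltonian isotopies during which intersections stay in a compact set.

We need one case of the ``boundary stripping'' argument of \cite{pairing}. Over the left collar in $F_1$ we have $B(T)=B(h)\times\tau$, where the tail $\tau\subset T^*F_1$ crosses $\gamma$ at one point $z$.

\begin{quote}
\textbf{(D)} A strip whose output lies over $z$ has constant projection to $T^*F_1$.
\end{quote}

Here is the reason. The projection has bounded image and is holomorphic over the collar. Three of the four sectors cut out at $z$ by $\tau$ and $\gamma$ belong to unbounded regions, and the open mapping theorem keeps the projection out of them. By orientation, a nonconstant projection can approach $z$ through the fourth sector only at the input end. So the projection is constant near the output, and hence everywhere by unique continuation.

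This argument involves only the $T^*F_1$ component. It therefore applies without change to continuation strips for a homotopy of collared data.

\section{The point, geometrically: The equivalence (\ref{eqn.kernel})}\label{section.geometry}

In this section and the next, $M=\Lambda=\pt$ and $G=\Xi(-)(\pt)$.

\begin{lemma}\label{lemma.kernel}
For every edge $Y$ of $\lag_\pt(\pt)$, the complexes $G(\ker Y)$ and $\ker G(Y)$ are equivalent.
\end{lemma}

\begin{proof}
Say $Y\subset T^*E^m\times T^*F$, and identify $F$ with $E$. By Theorem~\ref{theorem.nt} and \eqref{eqn.edge},
\[
G(\ker Y)\simeq CF^*(\beta^m\times\beta,\ B(Y)),\qquad
\ker G(Y)=CF^*(\beta^m\times\gamma,\ B(Y)).
\]
Choose a compact interval $I\subset F$ such that $B(Y)$ lies over the interior of $I$, and such that $\beta$ and $\gamma$ are horizontal outside $T^*I$. Let $\gamma'$ be a curve that equals $\gamma$ over $I$, is a graph over the complement of $I$, and equals $\beta$ outside a compact set. Choose it so that the signed area between $\gamma'$ and $\beta$ is zero.

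Then a compactly supported Hamiltonian isotopy of the plane takes $\beta$ to $\gamma'$. The brane $B(Y)$ is bounded in the base directions and the moving test brane is bounded in the fiber directions, so their intersections stay in a compact set. Hence replacing the last factor $\beta$ by $\gamma'$ does not change the Floer cohomology.

Finally, $\gamma'$ and $\gamma$ give the same generators. Use the same Floer data for both, standard in the last factor outside $T^*I$. Outside $T^*I$, every component of the complement of either curve is unbounded. The open mapping theorem therefore confines all strips to $T^*I$, and the differentials agree as well.
\end{proof}

\section{The point, algebraically: The equivalence (\ref{eqn.sigma})}\label{section.algebra}

\begin{prop}\label{prop.bockstein}
Let $\cC$ be a stable $\infty$-category and $G\colon\cC\to\chain$ a functor. Suppose that $G(\ker f)$ is equivalent to $\ker G(f)$ for every morphism $f$. Then $G$ preserves zero objects, and $\sigma_S$ is an equivalence for every object $S$ such that $G(S)$ is a shift of $\ZZ$.
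\end{prop}

\begin{proof}
Taking $f$ to be an identity gives $G(0)\simeq0$, so $G$ also preserves zero maps. Taking $f\colon0\to A[1]$ gives $G(A[1])\simeq G(A)[1]$. Since a cone is a shifted kernel, it follows that
\begin{equation}\label{eqn.cones}
G(\cone f)\simeq\cone G(f)\qquad\text{for every }f.
\end{equation}
After shifting $G$, we may assume $G(S)=\ZZ$.

\emph{Step 1: $G$ is additive on endomorphisms of $S$.}
The object $S\oplus S$ is the kernel of the zero map $S\to S[1]$, so $G(S\oplus S)\simeq\ZZ^2$. The inclusions and projections induce maps
\[
G(S)\oplus G(S)\longrightarrow G(S\oplus S)\longrightarrow G(S)\oplus G(S)
\]
whose composite is the identity. Both are $2\times2$ integer matrices, so they are mutually inverse. The sum of two endomorphisms $f,g$ is the composite of $(f,g)\colon S\to S\oplus S$ with the fold map. Therefore $G(f+g)=G(f)+G(g)$, and in particular $G(\ell\cdot\id_S)=\ell$ for every prime $\ell$.

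\emph{Step 2: The comparison diagram.}
Fix a prime $\ell$, and form two pushout squares in $\cC$:
\[
\xymatrix{
S\ar[r]^{\ell}\ar[d] & S\ar[r]\ar[d]^{i} & 0\ar[d]\\
0\ar[r] & K\ar[r]^-{\partial} & S[1].
}
\]
The outer rectangle is the universal null square from $S$. Apply $G$ to this diagram. The result receives a map from the diagram of pushouts in $\chain$ that has the same top row and left column. By Step 1, this gives a homotopy commutative diagram
\begin{equation}\label{eqn.ladder}
\vcenter{\xymatrix{
\ZZ\ar[r]\ar@{=}[d] & \ZZ/\ell\ar[r]^-{\delta}\ar[d]^{c} & \ZZ[1]\ar[d]^{\sigma_S}\\
G(S)\ar[r]^{G(i)} & G(K)\ar[r]^-{G(\partial)} & G(S[1]).
}}
\end{equation}
Here $\delta$ is the Bockstein, so $\ell\delta=0$. We have $G(K)\simeq\ZZ/\ell$ by \eqref{eqn.cones}, and $G(S[1])\simeq\ZZ[1]$. Thus $\sigma_S$ is multiplication by an integer $\nu$, which is well defined up to sign and independent of $\ell$.

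\emph{Step 3: $\ell$ does not divide $\nu$.}
The cones of $i$ and of $\partial$ are both equivalent to $S[1]$. By \eqref{eqn.cones},
\[
\cone G(i)\simeq\ZZ[1]\simeq\cone G(\partial).
\]
The first cone has $H^0=0$, so $G(i)$ is onto on $H^0$. By \eqref{eqn.ladder} so is $c$. Being a surjection $\ZZ/\ell\to\ZZ/\ell$, the map $c$ is an equivalence.

The second cone has torsion-free cohomology. The cone of the zero map $\ZZ/\ell\to\ZZ[1]$ does not, so $G(\partial)\neq0$. Hence
\[
\nu\delta=G(\partial)\circ c\neq0 .
\]
Since $\ell\delta=0$, the prime $\ell$ does not divide $\nu$. This holds for every prime, so $\nu=\pm1$.
\end{proof}

\begin{remark}
The hypothesis on $G(S)$ is needed. Send a complex of $\mathbb{F}_\ell$-vector spaces to its cohomology, with zero differential. This functor preserves kernels up to equivalence. But it factors through an ordinary category, so every $\sigma_A$ is zero. This is why we apply the proposition to the point, and not directly to $M$.
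\end{remark}

Return to $\lag_\pt(\pt)$. By stability we may choose
\begin{itemize}
\item a pushout square $Q^{\mathrm{out}}$ completing $\emptyset\leftarrow\pt\to\emptyset$, and
\item a pullback square $Q^{\mathrm{in}}$ completing $\emptyset\to\pt\leftarrow\emptyset$.
\end{itemize}
We never need to know what these cobordisms look like.

\begin{cor}\label{cor.point}
The squares $G(Q^{\mathrm{out}})$ and $G(Q^{\mathrm{in}})$ are pullbacks.
\end{cor}

\begin{proof}
Both $Q^{\mathrm{out}}$ and $Q^{\mathrm{in}}$ are null squares for which $u_Q$ is an equivalence. Their first vertices are $\pt$ and $\pt[-1]$, which $G$ sends to $\ZZ$ and, by Lemma~\ref{lemma.kernel}, to $\ZZ[-1]$. Now combine Lemma~\ref{lemma.kernel}, Proposition~\ref{prop.bockstein} and \eqref{eqn.factor}.
\end{proof}

\section{Products, geometrically: The isomorphism (\ref{eqn.kunneth})}\label{section.products}

Now let $M$ be arbitrary, and fix a test object $X$. The goal of this section is the following.

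\begin{prop}\label{prop.products}
Let $Q$ be a square in $\lag_\pt(\pt)$ such that $G(Q)$ is a pullback. Then $\Xi(L\times Q)(X)$ is a pullback for every object $L$ of $\lag_\Lambda(M)$.
\end{prop}

We first restate the pullback condition in a form that lets us change the Floer data. For a square $Q$ in $\lag_\Lambda(M)$ with triangles $T_+,T_-$ and common edge $h$, define
\[
\rho_Q:=(r_{T_+},-r_{T_-})\colon C_X(T_+)\oplus C_X(T_-)\longrightarrow C_X(h).
\]

\begin{lemma}\label{lemma.criterion}
The square $\Xi(Q)(X)$ is a pullback if and only if $\rho_Q$ is a quasi-isomorphism. This condition is independent of the regular collared Floer data used for $Q$.
\end{lemma}

\begin{proof}
Write the two triangles of $\Xi(Q)(X)$ as
\[
V_0\xrightarrow{f_\pm}V_\pm\xrightarrow{g_\pm}V_2,
\]
with homotopies $H_\pm$. The map $\rho_Q$ is surjective. By \eqref{eqn.triangle}, its degreewise kernel consists of the tuples $(a,b_+,b_-,c,e_+,e_-)$. The tuples $(0,0,0,c,e,e)$ form a subcomplex, which is acyclic because it is a shifted cone of $\id_{V_2}$. In the quotient put $e=e_+-e_-$. The differential there sends $(a,b_+,b_-,e)$ to
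\[
\bigl(da,\ \ f_+a-db_+,\ \ f_-a-db_-,\ \ (H_+-H_-)a+g_+b_+-g_-b_-+de\bigr).
\]
This complex is the kernel of the comparison map from $V_0$ to the homotopy pullback of $V_+\to V_2\leftarrow V_-$. The first claim follows.

Given two systems of data, join them by generic collared homotopies, chosen first for the vertices, then for the edges, and then for the triangles. Let $\kappa_h$ and $\kappa_{T_\pm}$ be the continuation quasi-isomorphisms. By (D), the continuation strips for $T_\pm$ with output over $z$ are exactly the products of continuation strips for $h$ with the constant strip at $z$. Hence
\[
r_{T_\pm}\circ\kappa_{T_\pm}=\kappa_h\circ r_{T_\pm}.
\]
So the two versions of $\rho_Q$ induce isomorphic maps on cohomology.
\end{proof}

Let $Y$ be a simplex of $\lag_\pt(\pt)$ of dimension at most two. The \emph{split data} for $L\times Y$ are the product of the data defining $C_X(L)$ with the data defining $C_\pt(Y)$. They are collared because the second factor is.

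\begin{lemma}\label{lemma.kunneth}
The split data are regular, and for them
\[
C_X(L\times Y)\cong C_X(L)\otimes C_\pt(Y).
\]
If $Y$ is a $2$-simplex, these isomorphisms identify $r_{L\times Y}$ with $\id\otimes\, r_Y$.
\end{lemma}

\begin{proof}
By \eqref{eqn.B}, the two Lagrangians to be paired are
\[
(X\times\beta^n)\times(\beta^m\times\gamma^N)\qquad\text{and}\qquad L\times B(Y).
\]
A generator is thus a pair of generators. Its degree is the sum of their degrees, and its orientation line is the tensor product of theirs.

The Floer equation decouples, so a strip is a pair $(u',u'')$ of strips in the two factors. Compactness holds in each factor. The linearized operator is the direct sum of two surjective operators, so the pair is regular and its index is the sum of the two indices.

A regular strip has index $0$ if it is stationary, and index at least $1$ otherwise, since it can then be translated. So in a pair of index $1$, one component is stationary and the other has index $1$. With the product orientations, this gives
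\[
d(x\otimes y)=dx\otimes y+(-1)^{|x|}x\otimes dy .
\]

If wrapped cochains are modeled by a telescope, the differential also contains the maps that increase the slope of the Hamiltonian. These count pairs of index $0$. There is no wrapping in the second factor, so $u''$ still solves a translation-invariant equation and must be stationary. These maps therefore act on the first tensor factor alone, as required.

Finally, $r_{L\times Y}$ and $\id\otimes\,r_Y$ both retain precisely the generators lying over $z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.products}]
By Lemma~\ref{lemma.criterion} for the point, $\cone(\rho_Q)$ is acyclic. It is finitely generated and free, so it is contractible. For split data, Lemma~\ref{lemma.kunneth} gives
\[
\cone(\rho_{L\times Q})\cong C_X(L)\otimes\cone(\rho_Q),
\]
which is contractible too. By Lemma~\ref{lemma.criterion}, the map $\rho_{L\times Q}$ is then a quasi-isomorphism for the data defining $\Xi$, and $\Xi(L\times Q)(X)$ is a pullback.
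\end{proof}

\section{Proof of Theorem \ref{theorem}}\label{section.proof}

\begin{lemma}\label{lemma.retract}
Let $\Phi\colon\cC\to\cD$ be a functor of stable $\infty$-categories that preserves zero objects. Suppose that every object of $\cC$ is the first vertex of some null square that $\Phi$ sends to a pullback, and is also the last vertex of some such square. Then $\Phi$ is exact.
\end{lemma}

\begin{proof}
Fix an object $A$. Choose such a square $Q$ starting at $A$. By \eqref{eqn.factor}, the composite $\Phi(u_Q)\circ\sigma_A$ is an equivalence. So $\sigma_A$ has a left inverse.

Next choose such a square $Q'$ ending at $A[1]$, and call its first vertex $A'$. The shift is an equivalence of $\cC$, so $u_{Q'}\simeq g[1]$ for some $g\colon A'\to A$. By \eqref{eqn.factor} and the naturality of $\sigma$, the map
\[
u_{\Phi(Q')}\simeq\Phi(g[1])\circ\sigma_{A'}\simeq\sigma_A\circ\bigl(\Phi(g)[1]\bigr)
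\]
is an equivalence. So $\sigma_A$ has a right inverse as well, and Proposition~\ref{prop.lurie} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem}]
Zero objects and pullbacks of modules are detected on each test object. So it suffices to show that $\Phi=\Xi(-)(X)$ is exact for every $X$.

The complex $C_X(\emptyset)$ has no generators, so $\Phi$ preserves zero objects. Let $L$ be any object. By Section~\ref{section.def-products}, $L\times Q^{\mathrm{out}}$ is a null square starting at $L$, and $L\times Q^{\mathrm{in}}$ is a null square ending at $L$. Corollary~\ref{cor.point} and Proposition~\ref{prop.products} show that $\Phi$ sends both to pullbacks. By Lemma~\ref{lemma.retract}, $\Phi$ is exact.
\end{proof}

\end{document}
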